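\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}\def\T{\mathbb{T}}
\def\mc{\mathcal}\def\n{\mathfrak{n}}\def\W{\mathcal{W}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title{Endpoint decoupling for three dimensional manifolds in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a weak type decoupling inequality with no loss at the critical exponent $14/3$, for every nondegenerate three dimensional quadratic manifold in $\R^5$. In the strong type inequality this replaces $N^\epsilon$ with $(\log N)^{3/14}$.
\end{abstract}

\section{Introduction}

Let $A_1,A_2$ be real symmetric $3\times3$ matrices. Put $Q_i(\xi)=\xi\cdot A_i\xi$, $Q=(Q_1,Q_2)$ and
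$$\mc S=\{(\xi,Q(\xi)):\xi\in[0,1]^3\}.$$
We call $\mc S$ \emph{nondegenerate} if $Q_1,Q_2$ share no real linear factor and $\det(\nabla Q_1,\nabla Q_2,u)\not\equiv0$ for every $u\in\R^3\setminus\{0\}$.

Let $N\ge4$ be a power of $4$, and let $\Delta$ range over the dyadic subcubes of $[0,1]^3$ of side $N^{-1/2}$. For $z=(x,y)\in\R^3\times\R^2$ set
$$\mc E_\Delta g(z)=\int_\Delta g(\xi)e^{2\pi i(x\cdot\xi+y\cdot Q(\xi))}d\xi.$$
The decoupling constant $D_{\mc S}(N,p)$ is the best constant in
$$\Big\|\sum_\Delta\mc E_\Delta g\Big\|_{L^p(w_{B_N})}\le D_{\mc S}(N,p)\Big(\sum_\Delta\|\mc E_\Delta g\|^p_{L^p(w_{B_N})}\Big)^{1/p},$$
where $w_{B_N}(z)=(1+|z-z_0|/N)^{-C}$, with $z_0$ arbitrary and $C$ large. For nondegenerate $\mc S$, Demeter, Guo and Shi \cite{DGS} proved that
\begin{equation}\label{dgs}
\Gamma_p(N)\lesssim D_{\mc S}(N,p)\lesssim_\epsilon N^\epsilon\,\Gamma_p(N),\qquad
\Gamma_p(N)=\max\{N^{\frac32(\frac12-\frac1p)},N^{\frac32-\frac5p}\}.
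\end{equation}
The two powers agree at $p=14/3$, where $\Gamma_p(N)=N^{3/7}$. Our main result is an estimate with no loss at this exponent, under the same hypothesis.

\begin{thm}\label{main}
Let $\mc S$ be nondegenerate. If each $f_\Delta$ has Fourier support in the $O(N^{-1})$ neighborhood of the part of $\mc S$ above $\Delta$, then
$$\Big\|\sum_\Delta f_\Delta\Big\|_{L^{14/3,\infty}(\R^5)}\lesssim N^{3/7}\Big(\sum_\Delta\|f_\Delta\|_{L^{14/3}(\R^5)}^{14/3}\Big)^{3/14}.$$
\end{thm}

The factor $N^{3/7}$ is optimal up to a constant. To see this, take the $f_\Delta$ to be modulations, with random signs, of one bump adapted to a ball of radius $N$.

\begin{cor}\label{cor}
If $\mc S$ is nondegenerate, then
$$D_{\mc S}(N,14/3)\lesssim N^{3/7}(\log N)^{3/14},$$
and $D_{\mc S}(N,p)\sim_p\Gamma_p(N)$ for all other $p\ge2$.
\end{cor}

We have not been able to decide whether the logarithm is needed. See Question \ref{q}.

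The proof of \eqref{dgs} was simplified by Guo and Zorin-Kranich \cite{GZ}. Guo, Oh, Roos, Yung and Zorin-Kranich \cite{GORYZ} showed that nondegeneracy is necessary for it, and Guo, Oh, Zhang and Zorin-Kranich \cite{GOZZ} found the decoupling exponents of all tuples of quadratic forms. The upper bounds in these papers lose $N^\epsilon$.

More is known for positively curved hypersurfaces. For the parabola, Guth, Maldague and Wang \cite{GMW} obtained a polylogarithmic loss, and Deng, Fan, Guo, Guo and Luo \cite{DFGGL} proved sharp bounds for periodic exponential sums. Du \cite{Du} proved a restricted weak type estimate at $p=6$, which is the closest analogue of our Theorem \ref{restricted}(a), and the sharp logarithm was found in \cite{Log}. For higher dimensions see \cite{WY,Par}.

Our tools are the high-low method and wave packet truncation of \cite{GSW,GMW}, the broad-narrow dichotomy of \cite{BG}, and $L^2$ arguments in the style of C\'ordoba \cite{Co}. The only decoupling theorem that we assume is \eqref{dgs}.

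The difficulty specific to $\mc S$ is the following. The high frequency part of the square function over cubes of side $\delta$ should gain a factor $\delta^2$ in mean square. Along finitely many lines of frequencies, which we call axes, it gains only $\delta$. We first show, using exact Fourier supports in place of boxes, that in $L^2$ only a very thin neighborhood of the axes is harmful. There the square function has better integrability (Sections \ref{slow} and \ref{ssq}). Section \ref{slarge} treats values close to the maximal one, with an extra gain when the wave packets are sparse. In Section \ref{siter} we compare truncations at successive scales, and obtain the theorem for wave packets of one amplitude. In Section \ref{stwo} we show that very different amplitudes rarely produce large values at the same points.

\section{Linear algebra reductions}

Write $Q(\xi,m)=(\xi\cdot A_1m,\xi\cdot A_2m)$, $A(y)=y_1A_1+y_2A_2$ and
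$$\Phi(m)=A_1m\times A_2m .$$
An \emph{axis} is a line through the origin on which $\Phi$ vanishes, and $d(m)$ is the distance from $m$ to the union of the axes.

\begin{lem}\label{axes}
We have $|A_1m|+|A_2m|\sim|m|$ and $\det A(y)\not\equiv0$. The set of axes is finite and nonempty. Each axis becomes $\{r=s=0\}$ in suitable linear coordinates $(r,s,t)$, in which, after a linear change of $(Q_1,Q_2)$, it has one of the types
$$\text{\rm(A)}\ Q_1=t^2+\widetilde Q(r,s),\qquad\text{\rm(B)}\ Q_1=r^2+2st,\qquad\text{\rm(C)}\ Q=(r^2+2st,2rs).$$
The types can be assigned so that the following holds. If $|\Phi(m)|\lesssim1$, then in the coordinates of some axis $|m_s|\lesssim1$, and $|m_r|\lesssim1$ for types (A) and (B), while $|m_r|\lesssim1+|m|^{1/3}$ for type (C). In particular
\begin{equation}\label{loj}
|\Phi(m)|\gtrsim d(m)^3/|m|.
\end{equation}
\end{lem}

\begin{proof}
If $A_1m=A_2m=0$ with $m\ne0$, then $\det(\nabla Q_1,\nabla Q_2,u)\equiv0$ for $u\perp m$. If a nontrivial combination of $Q_1,Q_2$ is a multiple of $(u\cdot\xi)^2$, the determinant vanishes for that $u$. This proves the first assertion, and shows that $A(y)$ has rank at least two for $y\neq0$. The axes are the kernels of the singular $A(y)$, $y\ne0$. One exists because $\det A(y)$ has odd degree.

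Fix an axis and make it the $t$ axis. We may assume that $Q_2=\alpha r^2+2\beta rs+\gamma s^2$. For $m=(r,s,t)$ we then have $A_2m=(u,v,0)$ with $|(u,v)|\sim|(r,s)|$. Let $m$ lie in a narrow cone about the axis, with $|\Phi(m)|\lesssim1$.

If $Q_1$ has a $t^2$ term, completing the square gives (A). The first two components of $\Phi$ are $-tv$ and $tu$, so $|(r,s)|\lesssim1$.

Otherwise we may write $Q_1=2st+\widetilde Q(r,s)$. As $s$ is not a common factor, we can add a multiple of $Q_2$ so that $\widetilde Q$ has an $r^2$ term. Scaling and changing $t$ gives $Q_1=r^2+2st$, and $\Phi=(-sv,su,rv-tu)$. Hence $|s|\lesssim1$ and $|rs|\lesssim1$. If $\alpha\ne0$ we assign type (B). Here $|r|\gg1$ would give $|rv-tu|\sim|tr|\gg1$, so $|r|\lesssim1$. If $\alpha=0$, further changes of $r$ and $t$ give (C). Then $|r^2-ts|\lesssim1$, so $|r|^3\lesssim1+|t|$.

In all cases some $A(y)$ is invertible. By homogeneity the cone contains no other axis, so there are finitely many. Outside the cones $|\Phi(m)|\sim|m|^2$. To get \eqref{loj}, normalize $|\Phi(m)|=1$.
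\end{proof}

From now on scales are powers of $2$, and a \emph{$j$-cube} is a dyadic subcube of $[0,L)^3$ of side $j\ge1$.

\begin{lem}\label{count}
Fix $m\in\R^3\setminus\{0\}$ and $\omega\in\R^2$. The proportion of $j$-cubes lying within $O(j)$ of $\{\xi:|2Q(\xi,m)-\omega|\lesssim\lambda\}$ is
\begin{enumerate}
\item[(a)] $O(j/L)$, if $|m|\sim j$ and $\lambda=j^2$;
\item[(b)] $O(\sigma^{-3}(j/L)^2)$, if $|m|\lesssim k$, $d(m)\gtrsim\sigma k$ and $\lambda=jk$;
\item[(c)] $O((j/L)^2)$, if $|\Phi(m)|\gtrsim|m|/j$ and $\lambda=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The singular values of $\xi\mapsto Q(\xi,m)$ satisfy $s_2\le s_1\sim|m|$ and $s_1s_2=|\Phi(m)|$. The proportion is $\lesssim\prod_{i}\min\{1,(j+\lambda/s_i)/L\}$. For (b) use \eqref{loj}.
\end{proof}

\section{Square functions and orthogonality}

In the rest of the paper $p=14/3$. We rescale so that the cubes $\Delta$ have unit size, with $L=N^{1/2}$. A \emph{family of size $L$} consists of functions $f_n$, $n\in\Z^3\cap[0,L)^3$, with spectrum (Fourier support) in
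$$\{(\xi,\omega):|\xi-n|\le C_0,\ |\omega-Q(\xi)|\le C_0\}.$$
The constant $C_0$ is arbitrary, and implicit constants may depend on it. The family is \emph{bounded} if $\|f_n\|_\infty\le1$ for all $n$. Let $\E_k$ denote the average over $k$-cubes $\tau$, and put
$$F_\tau=k^{-3/2}\sum_{n\in\tau}f_n,\qquad F=F_{[0,L)^3},\qquad\n_\nu=\E_1\|f_n\|_\nu^\nu .$$
Orthogonality and \eqref{dgs}, in the form recorded in \cite[Theorem 1.1]{GORYZ}, give
\begin{equation}\label{input}
\|F\|_2^2\lesssim\n_2,\qquad\|F\|_p^p\lesssim_\epsilon L^\epsilon\n_p .
\end{equation}
Theorem \ref{main} says that $\|F\|_{p,\infty}^p\lesssim\n_p$. Best constants below are taken over sizes at most some $L_0$. They are therefore finite, and we bound them independently of $L_0$.

For a $k$-cube $\tau$ with corner $\xi_\tau$ let
$$\|z\|_\tau=\max\{k|x+2A(y)\xi_\tau|_\infty,\,k^2|y|_\infty\},\qquad
\tau^*=\{(m,\omega):|m|\lesssim k,\ |\omega-2Q(\xi_\tau,m)|\lesssim k^2\}.$$
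We use two symmetries. After a shear and a modulation, $(f_n)_{n\in\tau}$ is a family of size $k$. After parabolic rescaling, any functions $u_\tau$ with spectra in $(\xi_\tau,Q(\xi_\tau))+C\tau^*$ form a family of size $L/k$, with a larger $C_0$.

Let $\T_\tau$ be the tiling of $\R^5$ by \emph{tubes} $T$, the translates of $\{\|z\|_\tau\le1/2\}$, with centers $z_T$. Fix a partition of unity $\phi_T\ge0$ by Schwartz functions adapted to the tubes, and a weight $w_\tau\sim k^7(1+\|z\|_\tau)^{-100}$, all with spectrum in $\tau^*$. If $u$ has spectrum in a translate of $C\tau^*$, its \emph{amplitude} on $T$ is
$$a_T(u)=\big(|u|^2*w_\tau(z_T)\big)^{1/2}.$$
We have $|u|^2\lesssim|u|^2*w_\tau$, so $|u(z)|\lesssim a_T(u)(1+\|z-z_T\|_\tau)^{50}$. The square function at scale $k$ is
$$G_k=\E_k\,|F_\tau|^2*w_\tau .$$

Let $\nu$ be a finite measure with spectrum in a symmetric set $\Sigma$. Suppose that for each $i$ the spectrum of $u_i\overline{u_{i'}}$ meets $\Sigma$ for at most $\Lambda$ values of $i'$. Expanding the square gives
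\begin{equation}\label{low}
\Big|\nu*\big|\sum u_i\big|^2\Big|\le\Lambda\,|\nu|*\sum|u_i|^2 .
\end{equation}
If $\tau'\subset\tau$ has side $j$, then $\|z\|_{\tau'}\lesssim(j/k)\|z\|_\tau$ and $w_{\tau'}*w_\tau\lesssim w_{\tau'}$. So for $j\le k$, Cauchy--Schwarz and \eqref{low} give
\begin{equation}\label{compare}
G_k\lesssim(k/j)^3G_j,\qquad j^3\int_{|x-x_0|\lesssim1/j}G_k(x,y)\,dx\lesssim G_j(x_0,y).
\end{equation}
A \emph{$j$-cell} is a dyadic box with sides $1/j$ in $x$ and $1/(jL)$ in $y$. The function $G_j$ is constant up to a bounded factor on each $j$-cell $\Box$, and varies at most polynomially from cell to cell. By \eqref{compare}, $\int_\Box G_k\lesssim\int_\Box G_j$.

\begin{lem}\label{overlap}
Let finitely many functions $u_i$ have spectra in parallelepipeds $\mc P_i$, and let $\Psi$ be convolution with a measure of mass $O(1)$. Suppose that each point in the support of its multiplier lies in at most a proportion $\alpha$ of the $2\mc P_i$. Then
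$$\|\Psi\,\E_iu_i\|_\rho^\rho\lesssim\alpha\,\E_i\|u_i\|_\rho^\rho,\qquad\rho\ge2 .$$
For $\rho>2$ the same holds with weak norms, the one on the right being taken in $(i,z)$.
\end{lem}

\begin{proof}
Insert smooth projections onto the $\mc P_i$. The resulting operator has norm $O(\alpha^{1/2})$ on $L^2$ and $O(1)$ on $L^\infty$. Interpolate.
\end{proof}

\section{Lower dimensional decoupling}\label{slow}

Fix an axis and its coordinates. Let $\theta=1/2$ for type (C), and $\theta=0$ otherwise. Throughout this section $2\le\rho<8/3$. It is important that $2\rho$ may exceed $p$.

\begin{prop}\label{axisprop}
Let $\Psi$ be convolution with a measure of mass $O(1)$ with spectrum in $\{|m_s|\lesssim1,\ |m_r|\lesssim L^\theta\}$. Then $\|\Psi(|F|^2)\|_\rho^\rho\lesssim\n_{2\rho}$ for every family of size $L$.
\end{prop}

We need an estimate for the parabola. It follows from \cite[Theorem 1.1]{Du}, but has a short direct proof.

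\begin{lem}\label{parabola}
If $u_0,\dots,u_{k-1}$ have spectra in $\{(t,\omega)\in\R^2:|t-n|\lesssim1,\ |\omega-t^2|\lesssim1\}$, then $\|\sum u_n\|_{2\rho}^{2\rho}\lesssim k^{\rho-1}\sum\|u_n\|_{2\rho}^{2\rho}$.
\end{lem}

\begin{proof}
Let $X$ be the best constant and normalize $k^{\rho-1}\sum\|u_n\|_{2\rho}^{2\rho}=1$. Take constants $1\ll K\ll M$. We may assume that $j=k/M\ge1$. Put $u_I=\sum_{n\in I}u_n$ and $H=\sum_{|J|=j}|u_J|^2$.

Decompose $H$ dyadically in the first frequency variable $m$. The part $|m|\lesssim1$ is dominated by an average of $\sum|u_n|^2$. The part $|m|\sim i\le j$ involves only products $u_{J'}\overline{u_J}$ for intervals of length $i$ at distance $O(i)$. Their spectra lie in $|\omega-2t_Jm|\lesssim i^2$, with $t_J\in J$, and so overlap boundedly there. By Lemma \ref{overlap}, the $\rho$-th power of the norm of this part is $O(Xi/k)$. Thus $\|H\|_\rho^\rho\lesssim1+X/M$.

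Let $I,I'$ be nonadjacent dyadic intervals of length $k/K$. The spectra of the $u_J$ lie in translates of one box of size $O(j)\times O(jk)$. The sums of two doubled boxes, for $J\subset I$ and $J'\subset I'$, overlap $O_K(1)$ times. So $\|u_Iu_{I'}\|_2\lesssim_K\|H\|_2$, while $\|u_Iu_{I'}\|_\infty\le M\|H\|_\infty$. Smooth projections onto translates of one box have kernels of equal modulus, so together they are bounded on $L^4(\ell^2)$ and $L^\infty(\ell^2)$. Bilinear interpolation gives $\|u_Iu_{I'}\|_\rho^\rho\lesssim_KM^{\rho-2}\|H\|_\rho^\rho$.

Since $|\sum u_n|\le3\max|u_I|+K\max|u_Iu_{I'}|^{1/2}$, we obtain
$$X\le CK^{1-\rho}X+C_KM^{\rho-3}X+C_{K,M}.$$
Choose $K$ and then $M$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{axisprop}]
After regrouping the $f_n$ and enlarging $L$ and $C_0$, we may assume that $n$ runs over the integer lattice in the coordinates $(r,s,t)$, and that $L$ is a power of $4$. For $k$ a power of $4$, a \emph{$k$-block} is a dyadic box $\beta$ of size $k^\theta\times k\times k$. Let $f_{\beta,s}$ be the sum of the $f_n$ with $n\in\beta$ and second coordinate $s$, and let $H_\beta=\sum_s|f_{\beta,s}|^2$. By \eqref{low} and H\"older's inequality it suffices to bound the best constant in
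$$\|H_\beta\|_\rho^\rho\le X|\beta|^{\rho-1}\sum_{n\in\beta}\|f_n\|_{2\rho}^{2\rho}.$$
For type (A), apply the triangle inequality in $s$ and Lemma \ref{parabola} in $t$, after a shear and with the remaining variables frozen.

Consider types (B) and (C). Fix a $k$-block $\beta$ and normalize $|\beta|^{\rho-1}\sum\|f_n\|_{2\rho}^{2\rho}=1$. For an interval $I$ let
$$H_I=\sum_{s\in I}|f_{\beta,s}|^2,\qquad H_{I,j}=\sum_{s\in I}\ \sum_{j\text{-blocks }\beta'\subset\beta}|f_{\beta',s}|^2 .$$
Let $b_\ell$ be the maximum of $(H_IH_{I'})^{1/2}$ over dyadic $I,I'$ of length $\ell$ with $\ell\le\operatorname{dist}(I,I')\le4\ell$. Among six consecutive intervals of length $\ell$, each one that is not adjacent or equal to the one with the largest $H_I$ contributes at most $b_\ell$. Iterating this observation gives
\begin{equation}\label{bg1}
H_\beta\le3\max_s|f_{\beta,s}|^2+4\sum_{\ell<k}b_\ell .
\end{equation}
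Lemma \ref{overlap} in $t$ costs $k^{2\rho-2}$, and Lemma \ref{parabola} in $r$ costs $k^{\theta(\rho-1)}$. Hence
\begin{equation}\label{diag}
\sum_s\|f_{\beta,s}\|_{2\rho}^{2\rho}\lesssim1 .
\end{equation}

\emph{A bilinear estimate.} Let $M\le\ell$ be a power of $4$ and $j=k/M$. We claim that
\begin{equation}\label{bil}
\|b_\ell\|_\rho^\rho\lesssim M^{\frac32(\rho-2)}\sum_{|I|=\ell}\|H_{I,j}\|_\rho^\rho .
\end{equation}
Translate so that $|s|\lesssim\ell$ on $I\cup I'$, and $|r|\le k^\theta$, $|t|\le k$ on $\beta$. Let $\beta'$ have corner $(r_0,s_0,t_0)$. As $k\le\ell j$, on the spectrum of $f_{\beta',s}$ we have
$$\xi=(r_0+O(j^\theta),\,s+O(1),\,t_0+O(j)),\qquad\omega_1=2st_0+O(\ell j),$$
and for type (C) also $\omega_2=2sr_0+O(\ell j^\theta)$. These sets are translates of one box. For any functions with such spectra, $|f_{\beta,s}|^2$ has spectrum in $\omega_1=2sm_t+O(\ell j)$, and for type (C) in $\omega_2=2sm_r+O(\ell j^\theta)$. So the frequencies common to $H_I$ and $H_{I'}$ satisfy $|m_t|\lesssim j$ and $|m_r|\lesssim j^\theta$. Plancherel and \eqref{low} give
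$$\int H_IH_{I'}\lesssim\|H_{I,j}\|_2\|H_{I',j}\|_2 .$$
Also $H_I\le M^{3/2}H_{I,j}$. Interpolating the $\ell^2$-valued bilinear map $(f_{\beta,s}f_{\beta,s'})_{s\in I,s'\in I'}$, as in Lemma \ref{parabola}, proves \eqref{bil}.

\emph{Two bounds for the right side.} If $\ell\le j$, group the $I$ into intervals $J$ of length $j$. Each $H_{J,j}$ is a sum of $M^{1+\theta}$ functions $H_{\beta'}$, and $|\beta|=M^{2+\theta}|\beta'|$. So
\begin{equation}\label{narrowsq}
\sum_{|I|=\ell}\|H_{I,j}\|_\rho^\rho\le M^{1-\rho}X\qquad(\ell\le j).
\end{equation}
For every $\ell$ we have, with $H=\sum_IH_{I,j}$,
\begin{equation}\label{broadsq}
\sum_{|I|=\ell}\|H_{I,j}\|_\rho^\rho\le\|H\|_\rho^\rho\lesssim1+X/M .
\end{equation}
To see this, decompose $H$ using differences of smooth cutoffs to $\{|m_t|\lesssim i,\ |m_r|\lesssim i^\theta\}$, for $i=1,4,\dots,j$. The first piece is dominated by an average of $\sum|f_n|^2$. The piece indexed by $i>1$ involves only the sums $\sum_sf_{\beta'',s}\overline{f_{\beta',s}}$ for $O(1)$ neighbors $\beta''$ of each $i$-block $\beta'$. Such a sum is at most $H_{\beta'}+H_{\beta''}$ in modulus. On its spectrum
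$$\omega_1=2(r_0m_r+t_0m_s+s_0m_t)+O(i^2),$$
and for type (C) also $\omega_2=2(r_0m_s+s_0m_r)+O(i^{1+\theta})$. On this piece either $|m_t|\gtrsim i$, or the type is (C) and $|m_r|\gtrsim i^\theta$. So $(m,\omega,r_0,t_0)$ determines $s_0$ up to $O(i)$. Lemma \ref{overlap}, with $\alpha\sim i/k$, bounds the $\rho$-th power of the norm of the piece by $O(Xi/k)$. This proves \eqref{broadsq}.

\emph{Summation.} Let $M_0$ be a large power of $4$. For $\ell<M_0$ use \eqref{diag}. For $M_0\le\ell\le k/M_0$ take $M\sim\min\{\ell,k/\ell\}$ in \eqref{bil} and \eqref{narrowsq}, which gives $\|b_\ell\|_\rho^\rho\lesssim M^{\rho/2-2}X$. For the remaining $O(\log M_0)$ values of $\ell$ take $M=M_0$ in \eqref{bil} and \eqref{broadsq}. Since $\frac32(\rho-2)<1$, \eqref{bg1} gives $X^{1/\rho}\le C_{M_0}+CM_0^{-c}X^{1/\rho}$. Hence $X\lesssim1$.
\end{proof}

\section{The distribution of the square function}\label{ssq}

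The self-improving step in the next proof was suggested by Huang's method for counting rational points near hypersurfaces \cite{Hu}.

\begin{prop}\label{split}
We can write $G_k=G^0+G'+G''$, where
$$|G^0|\lesssim G_1,\qquad\|G'\|_2^2\lesssim(k/L)^2\,\n_4,\qquad\|G''\|_\rho^\rho\lesssim(k/L)\,\n_{2\rho}\quad(2\le\rho<8/3).$$
\end{prop}

\begin{proof}
Let $X$ be the best constant in $\|F\|_4^4\le X\n_4$. Take a Littlewood--Paley decomposition in $x$,
$$G_k=G^0+\sum_{1<j\le k}P_jG_k,$$
where $G^0$ has frequencies $|m|\lesssim1$ and $P_j$ localizes to $|m|\sim j$. Then $|G^0|\lesssim G_1$ by \eqref{low}. Moreover $P_jG_k=P_j\E_jv_\tau$, where $v_\tau=(\sum_{\tau'}F_{\tau'}\overline{F_\tau})*w_{\tau^+}$. Here $\tau^+$ is the $k$-cube containing $\tau$, and $\tau'\subset\tau^+$ runs over the $j$-cubes within $O(j)$ of $\tau$.

By Lemma \ref{axes} there is a multiplier $\Pi_j$, with values in $[0,1]$, that equals $1$ on $\{|m|\lesssim j,\ |\Phi(m)|\le1\}$ and is a sum of $O(1)$ operators covered by Proposition \ref{axisprop} at size $j$. Indeed, take $1-\prod(1-\chi_e)$, with one smooth cutoff $\chi_e$ for each axis. Put
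$$G''=\sum_j\Pi_jP_jG_k,\qquad G'=\sum_j(1-\Pi_j)P_jG_k .$$
Proposition \ref{axisprop} and polarization give $\E_j\|\Pi_jv_\tau\|_\rho^\rho\lesssim\n_{2\rho}$. Lemmas \ref{count}(a) and \ref{overlap} then give the bound for $G''$.

On the spectrum of $F_{\tau'}\overline{F_\tau}$ we have
\begin{equation}\label{exact}
\omega=Q(m)+2Q(\xi,m)+O(1)\quad\text{for some $\xi$ within $O(1)$ of $\tau$.}
\end{equation}
So Plancherel and Lemma \ref{count}(c) give $\|G'\|_2^2\lesssim(k/L)^2X\n_4$.

It remains to bound $X$. Let $M$ be a large constant. We may assume that $k=L/M\ge1$. Construct $\Pi$ as above for the set $\{|m|\lesssim L,\ |\Phi(m)|\le M\}$. Then $\|\Pi(|F|^2)\|_2^2\le C_M\n_4$. Write $|F|^2=M^{-3}\sum F_{\tau'}\overline{F_\tau}$, summing over all pairs of $k$-cubes. By \eqref{exact} and Lemma \ref{count}(c), each frequency with $|\Phi(m)|\ge M$ belongs to $O(M)$ terms. Hence
$$\|(1-\Pi)(|F|^2)\|_2^2\lesssim M\|G_k\|_2^2\lesssim(M+X/M)\,\n_4 .$$
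For large $M$ this gives $X\lesssim1$.
\end{proof}

For $\lambda>0$ let $\Xi_\lambda$ be the multiplier $\prod_e(1-\chi(\pi_em/\lambda))$. Here $e$ runs over the axes, $\pi_e$ is the projection onto $e^\perp$, and $\chi$ is a bump equal to $1$ on the unit disc. Thus $d(m)\ge\lambda$ on the support of $\Xi_\lambda$. Let $1/j\le\sigma\le1$. Applying \eqref{low} to the $\sigma j$-cubes inside each $j$-cube gives
\begin{equation}\label{steep}
|G_j-\Xi_{\sigma j}G_j|\lesssim\sigma^{-1}G_{\sigma j}.
\end{equation}
Lemmas \ref{count}(b) and \ref{overlap} give
\begin{equation}\label{high}
\|\Xi_{\sigma j}G_j\|_{7/3}^{7/3}\lesssim\sigma^{-3}(j/L)^2\,\E_j\|F_\tau\|_p^p,
\end{equation}
and the same estimate with weak norms.

Let $\W$ be the least number $\ge1$ such that, for all bounded families and all $B>0$,
$$|\{|F|>B\}|\le\W B^{-p}\n_2 .$$

\begin{prop}\label{tail}
For bounded families and $\gamma\ge1$,
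$$|\{G_k>\gamma\}|\lesssim\big((k/L)^2\W+\gamma^{-1/100}\big)\gamma^{-7/3}\n_2 .$$
\end{prop}

\begin{proof}
As $\|G_k\|_1\lesssim\n_2$, we may assume that $\gamma$ is large. Let $\sigma$ be a small constant, and put
$$j_i=\sigma^ik,\qquad\gamma_i=\sigma^{21i/20}\gamma,\qquad Z_i=\{G_{j_i}>\gamma_i\}.$$
Let $I$ be the last index with $\sigma^I\ge\gamma^{-3/8}$ and $j_I\ge1$. Let $\Omega_i$ be the union of the $j_i$-cells meeting $Z_i\setminus Z_{i+1}$ if $i<I$, or meeting $Z_I$ if $i=I$. These sets cover $Z_0$, so
$$\gamma|Z_0|\le\sum_i\int_{\Omega_i}G_k\lesssim\sum_i\int_{\Omega_i}G_{j_i}.$$
Let $i<I$. On $\Omega_i$ we have $G_{\sigma j_i}\lesssim\sigma^{21/20}G_{j_i}$. If $\sigma$ is small, \eqref{steep} gives $\gamma_i\lesssim G_{j_i}\le2|\Xi_{\sigma j_i}G_{j_i}|$ there. By the weak form of \eqref{high},
$$\int_{\Omega_i}G_{j_i}\lesssim\gamma_i^{-4/3}(j_i/L)^2\W\n_2=\sigma^{3i/5}\gamma^{-4/3}(k/L)^2\W\n_2 .$$
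This is summable in $i$.

If $j_I<1/\sigma$, then $G_{j_I}\lesssim1$ and $Z_I$ is empty. Otherwise $\sigma^I\sim\gamma^{-3/8}$ and $\gamma_I\sim\gamma^{97/160}\gg1$. Since $G^0$ is bounded, Proposition \ref{split} with $\rho=13/5$ gives
$$\int_{\Omega_I}G_{j_I}\lesssim\big(\gamma^{-3/4}\gamma_I^{-1}+\gamma^{-3/8}\gamma_I^{-8/5}\big)\n_2\lesssim\gamma^{-4/3-1/100}\n_2 .\qedhere$$
\end{proof}

\section{Large values}\label{slarge}

\begin{lem}\label{bn}
Let $1/L\le\kappa\le1$ and $B>0$. There is a set $\mc N$ with the following properties.
\begin{enumerate}
\item[(a)] If $j\le\kappa L$ and $\Omega$ is a union of $j$-cells, then
$$|\{|F|>B\}\cap\Omega\setminus\mc N|\lesssim\kappa^{-C}B^{-4}\frac Lj\int_\Omega G_j^2 .$$
\item[(b)] If $4\le\nu\le5$ and $\E_{\kappa L}|\{|F_\alpha|>b\}|\le Yb^{-\nu}$ for all $b\ge c\kappa^{-1/2}B$, then $|\mc N|\lesssim\kappa^{\nu/2-2}YB^{-\nu}$.
\end{enumerate}
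\end{lem}

\begin{proof}
Let $|F(z)|>B$. Call a $\kappa L$-cube $\alpha$ significant if $|F_\alpha(z)|\ge\kappa^{3/2}B/2$. Put $z$ in $\mc N$ if no two significant cubes satisfy $d(\xi_\alpha-\xi_{\alpha'})\ge C\kappa L$. In that case there are $O(1/\kappa)$ significant cubes, and so
$$\kappa^{3/2}\sum_\alpha|F_\alpha(z)|\,1_{|F_\alpha(z)|>c\kappa^{-1/2}B}\ge B/4 .$$
Integrating this proves (b).

Now let $d(\xi_\alpha-\xi_{\alpha'})\ge C\kappa L$, and let $\Box$ be a $j$-cell. Take a Schwartz function $\psi$ adapted to $\Box$, with $|\psi|\ge1$ on $\Box$ and spectrum in $\{|m|\lesssim j,\ |\omega|\lesssim jL\}$. For $j$-cubes $\tau\subset\alpha$ and $\tau'\subset\alpha'$, on the spectrum of $\psi F_{\tau'}\overline{F_\tau}$ we have
$$m=\xi_{\tau'}-\xi_\tau+O(j),\qquad\omega=Q(m)+2Q(\xi_\tau,m)+O(jL).$$
By Lemma \ref{count}(b) with $k=L$, these sets overlap $O(\kappa^{-3}L/j)$ times. So $\int_\Box|F_\alpha F_{\alpha'}|^2\lesssim\kappa^{-9}(L/j)\int_\Box G_j^2$. Chebyshev's inequality gives (a).
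\end{proof}

\begin{prop}\label{large}
Consider a bounded family, and let $B=L^{3/2}/R$ with $R\ge1$.
\begin{enumerate}
\item[(a)] We have $|\{|F|>B\}|\lesssim_\epsilon R^\epsilon B^{-p}\n_2$.
\item[(b)] Let $\mu\ge1$ and $\varrho^2\ge C\mu R$. If $\int_{|x-x_0|\le\varrho}|f_n(x,y)|dx\le\mu$ for all $n,x_0,y$, then
$$|\{|F|>B\}|\lesssim\mu^{3/2}R^{-1/8}B^{-p}\n_1 .$$
\end{enumerate}
\end{prop}

\begin{proof}
In both parts we apply Lemma \ref{bn} with a small constant $\kappa$.

(a) Fix $R$. Let $X$ be the best constant in $|\{|F|>B\}|\le XB^{-p}\n_2$ over all sizes $L$ and all $B\ge L^{3/2}/R$. If $L\lesssim R^2$, use \eqref{input}. Otherwise $|\mc N|\lesssim\kappa^{1/3}XB^{-p}\n_2$, which can be absorbed.

Let $|F(z)|>B$. For every $j$ we have $G_j(z)\gtrsim(j/L)^3B^2\ge j^3/R^2$, while $G_1\le C_1$. Let $\sigma$ be a small constant, and let $j$ be the first power of $1/\sigma$ with $G_j(z)>C_1j^2$. Then $1<j\lesssim R^2$. On the $j$-cell containing $z$ we have $G_{\sigma j}\lesssim\sigma^2G_j$, so $G_j\le2|\Xi_{\sigma j}G_j|$ by \eqref{steep}. Let $\Omega_j$ be the union of these cells. By \eqref{high} and \eqref{input},
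$$B^{-4}\frac Lj\int_{\Omega_j}G_j^2\lesssim B^{-4}\frac Lj\Big(\frac{j^3B^2}{L^3}\Big)^{-1/3}\Big(\frac jL\Big)^2j^\epsilon\n_2=j^\epsilon B^{-p}\n_2 .$$
Sum over $j\lesssim R^2$.

(b) Fix $\mu,\varrho$. Let $X$ be the best implicit constant over all $L$ and all admissible $R$. We may include $R<1$, for which the set is empty. If $L\le1/\kappa$, use $\|F\|_1\lesssim\n_1$. Otherwise Lemma \ref{bn}(b) applies with $\nu=p-1/8$ and $Y=X\mu^{3/2}(\kappa L)^{-3/16}\n_1$. So $\mc N$ contributes $O(\kappa^{1/12}X)$ to the constant, which can be absorbed.

Let $h_n=|f_n|*w_n$, where $w_n$ is the weight of the unit cube at $n$, and let $h=\E_1h_n$. Then $G_1\le h$. Also $h\gtrsim1/R$ on the union $\Omega$ of the $1$-cells meeting $\{|F|>B\}$. Since $h_n$ has frequencies $|m|\lesssim1$, we can realize $1-\Xi_\lambda$ on it by kernels of size $O(\lambda^2)$, decaying rapidly off plates of size $1\times\lambda^{-1}\times\lambda^{-1}$. The hypothesis therefore gives
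$$\|(1-\Xi_\lambda)h_n\|_\infty\lesssim\mu\lambda^2\qquad(1/\varrho\le\lambda\lesssim1).$$
With $\lambda_0=c(\mu R)^{-1/2}$ it follows that $h\le2|\Xi_{\lambda_0}h|$ on $\Omega$. By Lemma \ref{count}(b) and the inequality $\|u\|_2^2\le\|u\|_\infty\|u\|_1$,
$$\|(\Xi_\lambda-\Xi_{2\lambda})h\|_2^2\lesssim\lambda^{-3}L^{-2}\cdot\mu\lambda^2\n_1\qquad(\lambda_0\le\lambda\lesssim1).$$
As $\Xi_\lambda h=0$ for $\lambda\gg1$, we get $\int_\Omega G_1^2\lesssim\mu^{3/2}R^{1/2}L^{-2}\n_1$. Lemma \ref{bn}(a) bounds the rest of the level set by $O(\mu^{3/2}R^{-1/6}B^{-p}\n_1)$.
\end{proof}

\section{The main iteration}\label{siter}

The \emph{truncation at scale $k$ and height $h$} is defined on $k$-cubes by
$$F^\flat_\tau=\sum_{T\in\T_\tau:\ a_T(F_\tau)\le h}\phi_TF_\tau .$$
For a larger cube $\alpha$ of side $k'$ we put $F^\flat_\alpha=(k/k')^{3/2}\sum_{\tau\subset\alpha}F^\flat_\tau$, and $F^\flat=F^\flat_{[0,L)^3}$. For $k$-cubes we have
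\begin{equation}\label{trunc}
|F^\flat_\tau|\le|F_\tau|,\qquad|F^\flat_\tau|\lesssim h,\qquad|F_\tau-F^\flat_\tau|\lesssim h^{-1}|F_\tau|^2*w_\tau .
\end{equation}
Fix a bounded family and $0<B\le L^{3/2}$, and let $q=L\min\{1,B^{-2/3}\}$. Note that $q\ge1$.

\begin{thm}\label{restricted}
(a) We have $\W\lesssim1$.

(b) For each large $K$ there is a truncation $F^\flat$, at a scale $k\in[q,Kq]$ and a height at most $K^2$, such that
$$|\{|F-F^\flat|>B/2\}|\lesssim K^{-c}B^{-p}\n_2 .$$
\end{thm}

Let $F^{(k)}$ denote the truncation at scale $k$ and height $(k/q)^{3/2+1/1000}$.

\begin{lem}\label{step}
Let $k\le L$ with $K=k/q$ large. Let $j=\eta k$, where $K^{-1/200}\le\eta<2K^{-1/200}$. Then
$$|\{|F^{(k)}-F^{(j)}|>K^{-c}B\}|\lesssim K^{-c}\W B^{-p}\n_2 .$$
\end{lem}

\begin{proof}
Put
$$a=K^{3/2},\qquad E=K^{1/1000},\qquad\mu=E^{1/100},\qquad\vartheta=\mu^{-c_0},$$
where $c_0$ is a small constant chosen last. Note that $B=(L/k)^{3/2}a$. For a $k$-cube $\tau$ let $U_\tau=F_\tau^{(k)}-F_\tau^{(j)}$. Let $G^\tau$ be the square function at scale $j$ of the family $(f_n)_{n\in\tau}$, and let $e_\tau=\eta^{-3}a^{-2}G^\tau$. By \eqref{trunc} and \eqref{compare},
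\begin{equation}\label{U}
|U_\tau|\lesssim a\min\{E,\ E^{-1/2}e_\tau\}.
\end{equation}
On $j$-cubes $\tau'$ we have $|F^{(j)}_{\tau'}|\lesssim\min\{|F_{\tau'}|,K^2\}$, so $\E_j\|F^{(j)}_{\tau'}\|_p^p\lesssim\W\n_2\log K$. By \eqref{input}, for $j\le k'\le k$ and $b>0$,
\begin{equation}\label{weakj}
\E_{k'}|\{|F_\alpha|+|F^{(j)}_\alpha|>b\}|\lesssim_\epsilon K^\epsilon\W b^{-p}\n_2 .
\end{equation}

Sort the tubes $T\in\T_\tau$ according to $a_T(U_\tau)\sim\lambda a$, with $\lambda\lesssim E$ dyadic. Those with $\lambda\le\vartheta$ contribute $O(\vartheta B)$ to $F^{(k)}-F^{(j)}$ at every point. Fix one of the $O(\log K)$ other values of $\lambda$. Call $T$ \emph{dense} if $e_\tau(z_T)>\mu\lambda^2$, and \emph{sparse} otherwise. For either class put
$$u_\tau=\sum_T\phi_TU_\tau,\qquad V=\E_k\sum_T|T| .$$
The functions $u_\tau/(C\lambda a)$ are bounded by $1$ and have average $L^1$ norm $O(V)$. After rescaling we will apply Proposition \ref{large} to them, with $R=C\lambda/\vartheta$. This estimates the set
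$$Z=\Big\{(k/L)^{3/2}\Big|\sum_\tau u_\tau\Big|>\vartheta B\Big\}.$$

On $\{\|z-z_T\|_\tau\le1/\eta\}$ we have $e_\tau(z)\sim e_\tau(z_T)$. The complement of this set contributes $O(\eta^{95}E^2a^2)$ to $a_T(U_\tau)^2$, which is negligible. Hence
\begin{equation}\label{localamp}
(\lambda a)^2\lesssim\int_{\|z-z_T\|_\tau\le1/\eta,\ |U_\tau(z)|\gtrsim\lambda a}|U_\tau(z)|^2w_\tau(z_T-z)\,dz .
\end{equation}

\emph{Dense tubes.} Let $\gamma=c\mu\eta^3(\lambda a)^2$, so that $\gamma\ge K^2$. Summing \eqref{localamp} gives
$$(\lambda a)^2V\lesssim\E_k\int_{|U_\tau|\gtrsim\lambda a,\ G^\tau>\gamma}|U_\tau|^2 .$$
Since $\gamma^{-1/100}\le\eta^2$, Proposition \ref{tail} inside each $\tau$ gives
$$\E_k\int_{G^\tau\gtrsim\gamma}(G^\tau)^2\lesssim\eta^2\gamma^{-1/3}\W\n_2 .$$
We have $|U_\tau|\le|F_\tau|+|F^{(j)}_\tau|$, and both functions have square function at scale $j$ at most $G^\tau$. Apply Lemma \ref{bn} to each of them inside $\tau$, using \eqref{weakj} for $\mc N$. For $\eta\le\kappa\le1$ we obtain
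$$\E_k|\{|U_\tau|>b,\ G^\tau>\gamma\}|\lesssim\big(K^\epsilon\kappa^{1/3}b^{-p}+\kappa^{-C}\mu^{-1/3}(\lambda a)^{-2/3}b^{-4}\big)\W\n_2 .$$
Take $\kappa$ to be a small negative power of $\mu$, and integrate against $b\,db$ over $b\gtrsim\lambda a$. This gives $(\lambda a)^pV\lesssim\mu^{-c_1}\W\n_2$, with $c_1>0$ independent of $c_0$. By Proposition \ref{large}(a),
$$|Z|\lesssim K^\epsilon\vartheta^{-p}\mu^{-c_1}\W B^{-p}\n_2 .$$

\emph{Sparse tubes.} By \eqref{localamp} and \eqref{weakj}, $(\lambda a)^pV\lesssim K^\epsilon\W\n_2$. If a sparse tube exists, then \eqref{localamp} and \eqref{U} give $\lambda\lesssim E^{-1/2}\mu\lambda^2$. So $R\gtrsim E^{1/2}/\mu$.

Fix a sparse tube $T_0$. Consider the tubes $T$ whose centers have the same $y$ coordinate as $z_{T_0}$ and lie within $O(1/j)$ of it. By \eqref{compare}, applied to $F_\tau$ and to $F_\tau^{(j)}$,
$$\sum_Ta_T(U_\tau)^2\lesssim\eta^{-3}G^\tau(z_{T_0})\le\mu(\lambda a)^2 .$$
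So only $O(\mu)$ of these tubes belong to our class. The rescaled family therefore satisfies the hypothesis of Proposition \ref{large}(b), with $\varrho=1/\eta$ and with $O(\mu)$ in place of $\mu$. Here we use $\mu R\lesssim E^2\ll\eta^{-2}$. We conclude that
$$|Z|\lesssim K^\epsilon\vartheta^{-p}\mu^{13/8}E^{-1/16}\W B^{-p}\n_2 .$$

If $c_0$ and $\epsilon$ are small, both bounds for $|Z|$ gain a power of $K$. Outside the sets $Z$ we have $|F^{(k)}-F^{(j)}|\lesssim\vartheta B\log K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restricted}]
We first prove (b) with an extra factor $\W$ on the right. For the truncation at scale $L$ and height $h$,
$$\|F-F^\flat\|_2^2\lesssim\int_{G_L\gtrsim h^2}G_L\lesssim h^{2-p}\W\n_2,$$
and so
\begin{equation}\label{top}
|\{|F-F^\flat|>B/4\}|\lesssim(B/h)^{p-2}\W B^{-p}\n_2 .
\end{equation}
If $L\le Kq$, then $B\le K^{3/2}$, and we take $k=L$ and $h=K^2$.

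Otherwise let $k_0=L$, and obtain $k_{i+1}$ from $k_i$ as in Lemma \ref{step}. Stop at the first $k_I\le Kq$, and let $F^\flat=F^{(k_I)}$. The numbers $k_i/q$ with $i<I$ are lacunary and exceed $K$, so $\sum_{i<I}(k_i/q)^{-c}\lesssim K^{-c}$. Apply \eqref{top} to $F-F^{(k_0)}$, and Lemma \ref{step} to each $F^{(k_i)}-F^{(k_{i+1})}$. This proves the claim.

If $B\ge1$, then $B\ge(L/k)^{3/2}$, so Proposition \ref{large}(a) gives $|\{|F^\flat|>B/2\}|\le C_KB^{-p}\n_2$. Levels $B<1$ are covered by the $L^2$ bound, and $|F|\le L^{3/2}$ everywhere. Hence $\W\le C_K+CK^{-c}\W$. Taking $K$ to be a large constant proves (a), and then (b).
\end{proof}

\section{From bounded families to arbitrary ones}\label{stwo}

We pass from Theorem \ref{restricted} to Theorem \ref{main} through an off-diagonal estimate. This follows the way restricted weak type bounds are upgraded in Christ's work \cite{Ch}. The estimate itself comes from a version of Bourgain's bush argument \cite{Bo}.

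\begin{prop}\label{two}
Let $F$ and $F'$ come from two bounded families of size $L$, and let $\Lambda\ge1$. For all $B>0$,
$$|\{|F|>B,\ \Lambda|F'|>B\}|\lesssim\Lambda^{-c}B^{-p}(\n_2+\Lambda^p\n_2').$$
\end{prop}

\begin{proof}
We may assume that $\Lambda$ is large. Let $M\sim\Lambda^{1/10}$ and $K=M^{\epsilon}$, with $\epsilon$ a small constant. We write $\lessapprox$ and $\approx$ for estimates up to factors $K^{O(1)}$. If $B\le\Lambda/K$, the $L^2$ bound for $F'$ suffices. So let $\Lambda/K\le B\le L^{3/2}$ and $q=LB^{-2/3}$.

Apply Theorem \ref{restricted}(b) to $F$ at level $B$, and to $F'$ at level $B/\Lambda$. We get truncations at scales $k\approx q$ and $k'\approx\Lambda^{2/3}q$. It remains to estimate
$$Z=\{|F^\flat|>B/2,\ \Lambda|F'^\flat|>B/2\}.$$
Let $P\subset Z$ contain one point from each $L$-cell that meets $Z$.

\emph{Step 1. Counting the points of $P$.} We claim that, for $\varrho\lesssim L/k^2$,
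\begin{equation}\label{P}
\#P\lessapprox q^7\n_2,\qquad\#\big(P\cap\{|x-x_0|\le\varrho,\ |y-y_0|\le\varrho/L\}\big)\lessapprox1+(q\varrho)^3 .
\end{equation}
We have $\|F^\flat\|_\infty\lesssim K^2B$. By Bernstein's inequality, $|F^\flat|>B/4$ on a box of volume $\gtrapprox L^{-7}$ around each point of $P$. As $B^{-p}=(q/L)^7$, Theorem \ref{restricted}(a) gives the first bound.

For the second we may assume that $\varrho\ge1/k$. Take a Schwartz function $\psi$ with compact spectrum and $\psi(0)=1$, and multiply each $F^\flat_\tau$ by
$$\psi\Big(\frac{x-x_0+2A(y-y_0)\xi_\tau}{K^3\varrho},\ \frac{k^2(y-y_0)}{K^3}\Big).$$
On the double of the box in \eqref{P}, this changes $F^\flat$ by $O(B/K)$. The new functions still rescale to a family, and their squared $L^2$ norms are $\lessapprox\varrho^3q^{-4}$. Apply Theorem \ref{restricted}(a) again.

\emph{Step 2. Few tubes are rich.} Let $j=k'/M$, so that $j\ge k$. For a $j$-cube $\tau$, cut each $T\in\T_\tau$ into $M^2$ slices, by dividing its range of $y$ into squares of side $j^{-2}/M$. Call $T$ \emph{rich} if more than $M^{7/4}$ of its slices meet $P$.

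Fix $z=(x,y)\in P$. Since $\det A$ is a nonzero cubic form, the set $\{|v|\lesssim1:|\det A(v)|\lesssim1/M\}$ has area $O(M^{-1/3})$. So a rich tube through $z$ contains $\gtrsim M^{7/4}$ points $z'\in P$ with
$$|\det A(j^2(y'-y))|\ge1/M .$$
For such a point $z'$, the condition $|x'-x+2A(y'-y)\xi_\tau|\lesssim1/j$ holds for only $O(M)$ cubes $\tau$. All these points lie in a box as in \eqref{P}, with $\varrho\sim L/j^2$. Thus the number of rich tubes through $z$ is
$$\lessapprox M^{-3/4}\big(1+(qL/j^2)^3\big).$$
If $\epsilon$ is small, this integer is at most $(qL/j^2)^3$.

Call a $k'$-cube $\alpha$ \emph{bad for $z$} if $z$ lies in a rich tube of some $j$-cube $\tau\subset\alpha$. The proportion of bad cubes is at most $(qk'/j^2)^3\lessapprox M^6\Lambda^{-2}\lesssim\Lambda^{-1}$.

\emph{Step 3. Little of the mass of $F'$ reaches $Z$.} For a $k'$-cube $\alpha$, consider the tubes $S\in\T_\alpha$ with $\|z-z_S\|_\alpha\le K$ for some $z\in P$. Attach one such $z$ to each of them. Put $u_\alpha=\sum_S\phi_SF'^\flat_\alpha$. On $Z$ we have $|u_\alpha-F'^\flat_\alpha|\lesssim K^{-10}$, and so $(k'/L)^{3/2}|\sum u_\alpha|>B/(4\Lambda)$. By Theorem \ref{restricted}(a),
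\begin{equation}\label{Zb}
|Z|\lessapprox(\Lambda/B)^p\ \E_{k'}\sum_S\int\phi_S|F'^\flat_\alpha|^2 .
\end{equation}
Each integral is $\lessapprox k'^{-7}$. So the terms in which $\alpha$ is bad for the attached point contribute to the average at most
$$\lessapprox\Lambda^{-1}k'^{-7}\#P\lessapprox\Lambda^{-1-p}\n_2 .$$

To treat the other terms, tile $\R^5$ by boxes $\Box$ that are $M$-fold dilates of the tubes in $\T_\alpha$. Keep the boxes that contain one of the remaining tubes $S$, and attach to each box the point $z$ of one such tube. By \eqref{compare},
$$\sum_{S\subset\Box}\int\phi_S|F'_\alpha|^2\lesssim|\Box|\,M^{-3}\sum_{\tau\subset\alpha}a_{T(\tau,z)}(F'_\tau)^2 ,$$
where $\tau$ runs over $j$-cubes and $T(\tau,z)\in\T_\tau$ is the tube containing $z$. None of the tubes $T(\tau,z)$ is rich. The points in one slice of a tube $T\in\T_\tau$ are attached to $O(1)$ boxes, and $|\Box|=M^{-2}|T|$. So these terms contribute
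$$\lesssim M^{-1/4}\,\E_j\sum_{T\in\T_\tau}|T|\,a_T(F'_\tau)^2\lesssim M^{-1/4}\n_2' .$$
Insert the two bounds in \eqref{Zb}, and take $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given any family, let $f_n^i$ be the sum of the $\phi_Tf_n$ with $2^{i-1}<a_T(f_n)\le2^i$. Then $F=\sum_{i\in\Z}F^i$ with absolute convergence, and $\|f_n^i\|_\infty\lesssim2^i$. The numbers $v_i=2^{i(p-2)}\E_1\|f_n^i\|_2^2$ satisfy $\sum v_i\lesssim\n_p$. By Proposition \ref{two},
$$|\{|F^i|>b,\ |F^{i'}|>b\}|\lesssim2^{-c|i-i'|}b^{-p}(v_i+v_{i'}).$$
Let $|F(z)|>B$, and let $i'$ maximize $|F^{i'}(z)|$. For some $i$ we have $|F^i(z)|>cB(1+|i-i'|)^{-2}$, and then $F^{i'}(z)$ obeys the same bound. Summing over $i$ and $i'$ gives $|\{|F|>B\}|\lesssim B^{-p}\n_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Inserting smooth Fourier projections extends $(f_n)\mapsto F$ to a linear operator on arbitrary functions. It has norm $O(1)$ on $L^2$, norm $O(L^{3/2})$ on $L^\infty$, and weak type $(p,p)$ norm $O(1)$. Hence
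$$|\{|F|>B\}|\lesssim B^{-2}\,\E_1\int_{|f_n|>B}|f_n|^2+B^{-p}\,\E_1\int_{cBL^{-3/2}<|f_n|\le B}|f_n|^p .$$
For $2<\nu<\infty$, integration against $B^{\nu-1}dB$ gives
$$\|F\|_\nu^\nu\lesssim_\nu\Big(1+\int_1^{CL^{3/2}}u^{\nu-p-1}du\Big)\n_\nu .$$
The factor on the right is $O(1)$ for $\nu<p$, $O(\log L)$ for $\nu=p$, and $O(L^{3(\nu-p)/2})$ for $\nu>p$.

Undo the rescaling. Apply the result to $f_\Delta=\psi\,\mc E_\Delta g$, where $\psi$ is adapted to a ball of radius $N$ and has spectrum in a ball of radius $O(1/N)$. Summing over a cover of $\R^5$ by such balls, weighted by $w_{B_N}$, gives the upper bounds. The exponents $2$ and $\infty$ are trivial, and the lower bounds are in \eqref{dgs}.
\end{proof}

One case of the problem of finding the exact order of $D_{\mc S}(N,p)$ remains open.

\begin{question}\label{q}
Is $D_{\mc S}(N,14/3)\sim N^{3/7}$ for nondegenerate $\mc S$?
\end{question}

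For the parabola a logarithm is necessary, because every dyadic range of denominators of major arcs contributes equally to the critical moment. For an integral pair $Q$, a heuristic count suggests that these contributions decay geometrically. This leads us to expect a positive answer, but we have no proof.

\end{document}
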